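\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Line}{\mathcal{L}}
\newcommand{\eone}{\vec e_1}
\newcommand{\Jc}{J_{\mathrm c}}
\newcommand{\scr}{s_{\mathrm c}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Bp}{\mathcal{B}_+}
\newcommand{\Bm}{\mathcal{B}_-}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
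\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Potts models with a defect line: sharp asymptotics at and below the pinning threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ferromagnetic Potts model on $\Z^d$ at any temperature $T>T_{\mathrm c}$, with the coupling constants along a line set to $J$. In every dimension $d\geq2$, we find the asymptotic behavior of the longitudinal correlation length as $J$ decreases to the pinning threshold $\Jc$, and the sharp asymptotics of the $2$-point function along the line for every $J\leq\Jc$. This proves two conjectures of Ott and Velenik. For $d\geq3$, we also identify the scaling limit of a long cluster. The results hold for FK-percolation with any real $q\geq1$.
\end{abstract}

\maketitle

\section{Introduction and results}

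Around 1980, exact computations by McCoy and Perk~\cite{MP} and by Abraham~\cite{Ab} showed that changing the couplings along one row of the planar Ising model can alter its correlation length and pin its interface. The phenomenon was then mostly studied in effective models, in which a random walk is rewarded at each visit to the origin~\cite{Fi,Gi}. Renewal theory describes these models above, at and below the pinning threshold.

For lattice systems that are not exactly solvable, a nonperturbative analysis was carried out by Friedli, Ioffe and Velenik~\cite{FIV} for Bernoulli percolation, and by Ott and Velenik~\cite{OV} for Potts and random-cluster models. Both papers describe the pinned phase. Both leave open the order of the transition in dimensions $d\geq4$, as well as the behavior at and below the threshold. The difficulty is that the interaction between a long cluster and the line has no definite sign and, when $q>1$, has infinite range. Moreover, when $d\geq 4$, the threshold is an unknown point at a positive distance from the homogeneous model. We solve these problems here, at all temperatures above the critical one.

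\subsection{Correlation length and $2$-point function above $T_{\mathrm c}$}

Let $d\geq2$ and let $\Line=\Z\eone$ be the first coordinate axis. We consider the $q$-state Potts model on $\Z^d$ with formal Hamiltonian $-\sum_{i\sim j}J_{i,j}\delta_{\omega_i,\omega_j}$, where $J_{i,j}=J\geq0$ on the edges of $\Line$ and $J_{i,j}=1$ on all other nearest-neighbor edges. The inverse temperature $\beta>0$ is smaller than the critical value $\beta_{\mathrm c}$ of the homogeneous model. There is then a unique Gibbs measure $\mu_{\beta,J}$, and we set
\[
G_J(n)=\mu_{\beta,J}(\omega_0=\omega_{n\eone})-\frac1q,\qquad
\xi(J)=\lim_{n\to\infty}-\frac1n\log G_J(n),\qquad \xi=\xi(1).
\]
We write $f\sim g$ when $f/g\to1$. In the homogeneous case, the Ornstein--Zernike asymptotics hold~\cite{CIV,DRT}:
\begin{equation}\label{eq:OZ}
G_1(n)\sim C\,n^{-(d-1)/2}e^{-\xi n}.
\end{equation}

The following facts are proved in~\cite{OV}. There exists $\Jc<\infty$ such that $\xi(J)=\xi$ for $J\leq\Jc$ and $\xi(J)<\xi$ for $J>\Jc$. One has $\Jc=1$ if $d\leq 3$ and $\Jc>1$ if $d\geq4$. For $J>\Jc$, the decay of $G_J$ is purely exponential. As $J\downarrow1$, the difference $\xi-\xi(J)$ lies between two multiples of $(J-1)^2$ if $d=2$, and between $e^{-c_-/(J-1)}$ and $e^{-c_+/(J-1)}$ if $d=3$.

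Our first result gives an asymptotic equivalent in every dimension.

\begin{theorem}\label{thm:critical}
For any $d\geq2$ and $\beta<\beta_{\mathrm c}$, there exist $A,B\in(0,\infty)$, depending on $\beta$, $q$ and $d$, such that, as $J\downarrow\Jc$,
\[
\xi-\xi(J)\sim
\begin{cases}
A\,(J-\Jc)^2 & \text{if } d=2\text{ or }d=4,\\
A\,e^{-B/(J-\Jc)} & \text{if } d=3,\\
A\,(J-\Jc)/|\log(J-\Jc)| & \text{if } d=5,\\
A\,(J-\Jc) & \text{if } d\geq6.
\end{cases}
\]
\end{theorem}

In particular, the transition is of first order if and only if $d\geq6$. For $d\geq4$, these orders of magnitude were conjectured in~\cite[Section~1.3]{OV}. Our second result covers the whole range $J\leq\Jc$.

\begin{theorem}\label{thm:prefactor}
For any $d\geq2$, $\beta<\beta_{\mathrm c}$ and $0\leq J\leq\Jc$, there exists $C_J=C_J(\beta,q,d)\in(0,\infty)$ such that $G_J(n)\sim C_J\,\Pi(n)\,e^{-\xi n}$ as $n\to\infty$, where $\Pi(n)$ is given by
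\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & d=2 & d=3 & d=4 & d=5 & d\geq6\\ \hline
J<\Jc & n^{-3/2} & n^{-1}(\log n)^{-2} & n^{-3/2} & n^{-2} & n^{-(d-1)/2}\\
J=\Jc & n^{-1/2} & n^{-1} & n^{-1/2} & (\log n)^{-1} & 1
\end{array}
\]
\end{theorem}

The first row was also conjectured in~\cite[Section~1.3]{OV}. Its entry for $d=2$ was computed for the Ising model in~\cite{MP}. For general $q$, Ioffe, Ott, Velenik and Wachtel state the analogous planar result for a connection across a box, omitting the details of the proof~\cite[Theorem~1.4]{IOVW}. The first two entries of the second row are~\eqref{eq:OZ}. To our knowledge, all other entries are new, even for Bernoulli percolation.

\subsection{Scaling limit of the long cluster}

Let $C_0$ be the cluster of the origin in the associated random-cluster model (see Section~\ref{sec:FK}), conditioned to contain $n\eone$. Writing $w=(w^\parallel,w^\perp)\in\Z\times\Z^{d-1}$, set
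\[
\hat C_n=\bigl\{\bigl(w^\parallel/n,\;w^\perp/\sqrt{\chi n}\bigr):w\in C_0\bigr\}.
\]
Here $\chi>0$ is the diffusion constant of the homogeneous model, defined in Appendix~\ref{app:walk}.

\begin{theorem}\label{thm:scaling}
Let $d\geq3$, $\beta<\beta_{\mathrm c}$ and $0\leq J\leq\Jc$. Then $\hat C_n$ converges in law, for the Hausdorff distance, to the graph of the following process $X:[0,1]\to\R^{d-1}$.
\begin{enumerate}
\item If $J<\Jc$, or if $d=3$, then $X$ is a standard Brownian bridge.
\item If $J=\Jc$ and $d=4$, then $X$ vanishes on the zero set of a one-dimensional Brownian bridge. Given this set, $X$ performs independent three-dimensional Brownian bridges on the complementary intervals.
\item If $J=\Jc$ and $d\geq5$, then $X\equiv0$.
\end{enumerate}
\end{theorem}

The case $J=1$ is in~\cite{CIV}. For $d=2$ and $J<1$, convergence in a box to a Brownian excursion with a random sign is stated in~\cite[Theorem~1.3]{IOVW}, and we do not return to it. The three theorems are proved for all real $q\geq1$. At $q=1$, they answer Problem (P1)(a) of~\cite{FIV} and, apart from this planar scaling limit, Problem (P1)(c).

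\subsection{Open problems}

\begin{itemize}
\item Describe $G_J(n)$ and $\hat C_n$ when $J\to\Jc$ and $n\to\infty$ simultaneously.
\item For $d\in\{2,4\}$, does the restriction of $\xi(\cdot)$ to $(\Jc,\infty)$ continue analytically through $\Jc$? We prove this only for $q=1$; see Remark~\ref{rem:analytic}. The method used in~\cite{DG} for the homogeneous model may be relevant when $q>1$.
\end{itemize}

\section{Random-cluster representation, notations and strategy of the proof}\label{sec:FK}

\subsection{The random-cluster model}

On a finite graph with edge weights $x_e\geq0$, the random-cluster measure gives to a set of open edges a probability proportional to $q^{\#\text{clusters}}\prod_{e\text{ open}}x_e$. We freely use the FKG inequality, finite energy, and monotonicity in the weights and in the boundary condition~\cite{Gr}. The superscripts $\mathrm f$ and $\mathrm w$ indicate free and wired boundary conditions.

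Let $\p_s$ be the measure on $\Z^d$ with weights $x=e^\beta-1$ off $\Line$ and $s=e^{\beta J}-1$ on $\Line$. Then $G_J(n)=\frac{q-1}q\,\p_s(0\lra n\eone)$. From now on, we fix a real $q\geq1$ and a subcritical $x>0$, and we prove the theorems for $\p_s(0\lra n\eone)$. We write $\xi_s$ for $\xi(J)$, and set $\scr=e^{\beta\Jc}-1$ and $S=\scr+1$.

We import three results from~\cite{OV}. Below, $\Lambda_r(u)$ is the cube of radius $r$ centered at $u$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \cite[Lemma~3.1]{OV}. The map $s\mapsto\xi_s$ is positive, continuous and nonincreasing. It equals $\xi$ exactly on $[0,\scr]$, and $x\leq\scr<\infty$. For all $u,v$, one has $\p_s(u\lra v)\leq e^{-\xi_s|u^\parallel-v^\parallel|}$.
\item\label{R2} \cite[Lemma~3.2]{OV}, which rests on~\cite{DRT}. There exist $C,c>0$ such that $\p^{\mathrm w}_{S,\Lambda_r(u)}(u\lra\partial\Lambda_r(u))\leq Ce^{-cr}$ for all $u$ and $r$.
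\item\label{R3} \cite[Lemma~B.2]{OV}. For $s>0$ and $\mathcal A=\{0\lra n\eone\}$,
\[
\partial_s\p_s(\mathcal A)\geq\frac1{s(1+s)}\sum_{e\in\Line}\p_s(\mathcal A,\ e\text{ is pivotal for }\mathcal A).
\]
\end{enumerate}
The last inequality is proved there for finite graphs. Its integrated form passes to the infinite-volume limit, and both sides are continuous in $s\in(0,S]$ by Lemmas~\ref{lem:volume} and~\ref{lem:I} below.

\subsection{Notations}

We set $\nu=d-1$. Distances and $|y|$ refer to the sup-norm. The \emph{level} of a vertex $w$ is $w^\parallel$. A \emph{graph} is a finite connected subgraph $\gamma$ of $\Z^d$, and $|\gamma|$ is its number of vertices.

A family of weights $\vec x$ is \emph{admissible} if $0\leq x_e\leq x$ off $\Line$ and $0\leq x_e\leq S$ on $\Line$. By monotonicity, \ref{R2} holds for all such families, so each defines a unique infinite-volume measure $\p_{\vec x}$. Conditioning finitely many edges to be closed amounts to setting their weights to $0$.

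The constants $c,C>0$ may change from line to line. In Sections~\ref{sec:basic} and~\ref{sec:RW}, they are uniform in the weights. The coefficient of $z^n$ in $F$ is denoted by $[z^n]F$. We use the Landau--Kolmogorov inequality on a fixed compact interval,
\begin{equation}\label{eq:LK}
\|f^{(j)}\|_\infty\leq C_j\bigl(\|f\|_\infty+\|f\|_\infty^{1/2}\|f^{(2j)}\|_\infty^{1/2}\bigr).
\end{equation}

\subsection{Outline of the paper}

Section~\ref{sec:basic} collects mixing estimates. In Section~\ref{sec:RW}, we construct an exact renewal structure for the cluster under $\p_s$ itself, valid at every distance from $\Line$ and for $s$ slightly beyond $\scr$. The result is a nonnegative symmetric kernel on $\Z^\nu$, which differs from a random-walk kernel by a term that is exponentially localized and smooth in $s$. We cut the cluster along hyperplanes, as in~\cite{CCC}, and decouple boxes as in~\cite{CIV}. The dependence between the pieces is removed by a form of the memory percolation of~\cite[Appendix~C]{OV}. The use of monotonicity to make such an expansion positive comes from~\cite[Appendix~A]{IOSV} and~\cite[Section~7]{AOV}, where it is applied to Ising paths.

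In Section~\ref{sec:threshold}, we expand the resolvent of the kernel at its singular point. Such expansions are classical for Schr\"odinger operators~\cite{KS} and were applied to polymers in~\cite{CKMV}. Our perturbation is not explicit and need not be small, so the issue is to show that the relevant coefficients do not vanish. This follows from a maximum principle and from~\ref{R3}. Theorems~\ref{thm:critical} and~\ref{thm:prefactor} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:scaling} in Section~\ref{sec:scaling}. Appendix~\ref{app:walk} treats the homogeneous walk.

\section{Basic estimates}\label{sec:basic}

The first lemma is a variant of~\cite[Lemma~B.1]{OV}.

\begin{lemma}\label{lem:mixing}
Let $D\subset\Z^d$ be finite, let $D^r$ be its $r$-neighborhood, and let $\mathcal A$ be an increasing event depending on the edges in $D$. For any admissible weights,
\[
\p^{\mathrm w}_{D^r}(\mathcal A)-\p^{\mathrm f}_{D^r}(\mathcal A)\leq C|D|e^{-cr}\,\p^{\mathrm w}_{D^r}(\mathcal A).
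\]
\end{lemma}
\begin{proof}
Let $\mathcal E=\{D\lra\partial D^r\}$. Conditioning on the cluster of $\partial D^r$ gives $\p^{\mathrm w}_{D^r}(\mathcal A\setminus\mathcal E)\leq\p^{\mathrm f}_{D^r}(\mathcal A)$. On $\mathcal E$, one of the at most $C|D|r^d$ vertices at distance $\lfloor r/2\rfloor$ from $D$ is connected to distance $\lfloor r/4\rfloor$. By~\ref{R2}, each of these events has probability at most $Ce^{-cr}$, conditionally on the edges in $D$.
\end{proof}

\begin{lemma}\label{lem:volume}
For $s\leq S$, the cluster $C_u$ of any vertex $u$ satisfies $\p_s(|C_u|\geq n)\leq Ce^{-cn}$.
\end{lemma}
\begin{proof}
Tile $\Z^d$ by cubes of side $l$, and call a cube bad if one of its vertices is connected to distance $l$. Given the edges outside the $l$-neighborhood of the cube, this has probability at most $Cl^de^{-cl}$. If $|C_u|\geq n>(2l+1)^d$, then $u$ lies in a connected family of $m=\lceil n/l^d\rceil$ bad cubes. There are at most $e^{Cm}$ such families, and each contains at least $4^{-d}m$ cubes with disjoint $l$-neighborhoods. It suffices to take $l$ large.
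\end{proof}

We can thus fix $\delta_0,A_0>0$ such that, for all $n\geq0$,
\begin{equation}\label{eq:volume}
\e_s\bigl[e^{\delta_0|C_u|};\,|C_u|>A_0n\bigr]\leq Ce^{-(\xi+1)n}.
\end{equation}

A finite set $V\subset\Z^d$ is \emph{isolated} if all edges meeting $V$ are closed. Let $I(V)$ be the probability of this event; a subscript indicates the weights. Comparing the configurations in which $C_u=\gamma$ with those in which the vertex set of $\gamma$ is isolated, we get, for any graph $\gamma\ni u$,
\begin{equation}\label{eq:W}
\p_s(C_u=\gamma)=q\,W_s(\gamma),\qquad W_s(\gamma)=q^{-|\gamma|}I_s(\gamma)\prod_{e\in\gamma}x_e .
\end{equation}

\begin{lemma}\label{lem:I}
The following properties hold for admissible weights.
\begin{enumerate}
\item $I(V\cup V')I(V\cap V')\geq I(V)I(V')$, and $I(V\cup\{w\})\geq cI(V)$.
\item If $\vec x$ and $\vec x\,'$ differ only on edges meeting $D\subset\Z^d$, then
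\[
|\log I_{\vec x}(V)-\log I_{\vec x\,'}(V)|\leq C|V|e^{-c\operatorname{dist}(V,D)}.
\]
\item On any compact subinterval of $(0,S]$, one has $|\partial_s^j\log I_s(V)|\leq C_j|V|$ for all $j\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) follows from FKG, applied conditionally on $V\cap V'$ being isolated, and from finite energy.

Closing the edges one at a time, write $I(V)$ as a product of at most $2d|V|$ factors. Each has the form $\varphi=\p(e\text{ is closed})\geq(1+S)^{-1}$, computed with some weights set to $0$. If two families of weights agree within distance $r$ of $e$, then the two values of $\varphi$ lie between the wired and free values in that neighborhood. They thus differ by at most $Ce^{-cr}$, by Lemma~\ref{lem:mixing}. This proves (ii).

Let $\varphi_r(s)$ be the free value just mentioned. Then $|\varphi_{r+1}-\varphi_r|\leq Ce^{-cr}$. Moreover, $(s\partial_s)^j\varphi_r$ is the joint cumulant of an indicator function and of $j$ copies of the number of open edges of $\Line$ in the neighborhood, so it is $O(r^j)$. By~\eqref{eq:LK}, the series $\sum_r\|\partial_s^j(\varphi_{r+1}-\varphi_r)\|_\infty$ is bounded by a constant depending only on $j$ and on the interval. This proves (iii).
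\end{proof}

\section{Random walk representation}\label{sec:RW}

\subsection{Density of break levels}

We call $t\in\Z$ a \emph{break level} of a graph $\gamma$ if exactly one edge of $\gamma$ joins level $t$ to level $t+1$.

\begin{proposition}\label{pro:break}
There exists $\rho>0$ such that, for all $s\leq S$ and all $u,v$ with $n=v^\parallel-u^\parallel\geq0$,
\[
\p_s\bigl(u\lra v,\ C_u\text{ has fewer than }\rho n\text{ break levels in }[u^\parallel,v^\parallel)\bigr)\leq Ce^{-(\xi_s+c)n}.
\]
\end{proposition}
\begin{proof}
We may assume that $u^\parallel=0$ and that $n$ is large.

\smallskip
\emph{Step 1: coarse-graining.} Fix an integer $b\geq1$ such that $cb\geq\xi$, with $c$ as in~\ref{R2}. Let $K$ be a large multiple of $4$, and set $r=\lceil\sqrt K\rceil$ and $m=\lfloor n/(K+3r)\rfloor$. For $1\leq i\leq m$, let $t_i=(i-1)(K+3r)$ and $h_i=t_i+K/2$. Call $i$ \emph{good} if the vertices of $C_u$ at levels $h_i$ and $h_i+1$ form a set of diameter at most $6bK$. We claim that, for $K$ large,
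\begin{equation}\label{eq:good}
\p_s(u\lra v,\text{ fewer than }m/2\text{ indices are good})\leq Ce^{-(\xi_s+c)n}.
\end{equation}
By~\eqref{eq:volume}, we may add the condition $|C_u|\leq A_0n$.

Let $B(w)=w+[0,K]\times[-bK,bK]^\nu$, and let $\mathcal E(w)$ be the event that $w$ is connected inside $B(w)$ to the right face or to a lateral face. By~\ref{R1} and~\ref{R2}, $\p_s(\mathcal E(w))\leq CK^\nu e^{-\xi_sK}$. By Lemma~\ref{lem:mixing}, when $K$ is large, twice this bound holds conditionally on the edges outside $B(w)^r$.

An open path from $u$ to $v$ crosses each slab $\{t_i\leq w^\parallel\leq t_i+K\}$. Hence $\mathcal E(w_i)$ occurs for some $w_i\in C_u$ of level $t_i$. If $i$ is not good, there is also a vertex $w_i'\in C_u$ of level $h_i$ or $h_i+1$, whose transverse distance to $w_i$ exceeds $3bK$. This vertex is connected to $\partial\Lambda_{K/4}(w_i')$. We keep $w_i'$ for exactly $\lceil m/2\rceil$ indices. All the boxes $B(w_i)^r$ and $\Lambda_{K/4}(w_i')$ are disjoint. For a given choice of the points, the probability of all these connections is therefore at most
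\[
\bigl(CK^\nu e^{-\xi_sK}\bigr)^m\bigl(Ce^{-cK}\bigr)^{m/2}.
\]

It remains to count the choices. The role of each point is determined by its level. List the points in the order in which a depth-first exploration of a spanning tree of $C_u$, started at $u$, discovers them. This gives at most $2m$ increments, of total $\ell^1$-length at most $2A_0n$. The number of such lists is at most
\[
e^{2A_0n/K}\Bigl(\sum_{w\in\Z^d}e^{-\|w\|_1/K}\Bigr)^{2m}\leq K^{Cm}.
\]
Since $m\leq n/K$ and $Km\geq n(1-CK^{-1/2})-K$, the claim~\eqref{eq:good} follows. We now fix $K$.

\smallskip
\emph{Step 2: surgery.} Let $\mathcal G$ be the set of graphs $\gamma\ni u,v$ with at least $m/2$ good indices and fewer than $\rho n$ break levels in $[0,n)$. If $\rho$ is small, at least $m/4$ of the levels $h_i$ with $i$ good are not break levels of $\gamma$. Choose a set $T$ of $j=\lceil\rho n\rceil$ of them.

For each $h\in T$, pick a cube $Q\subset\Z^\nu$ of side $6bK$ such that $\{h,h+1\}\times Q$ contains the vertices of $\gamma$ at levels $h$ and $h+1$. Add to $\gamma$ all vertices and edges of $\{h\}\times Q$ and of $\{h+1\}\times Q$. Then replace the edges between these two sets by a single edge not belonging to $\Line$.

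The resulting graph $\gamma^T$ is connected and contains $u$ and $v$. Its break levels are those of $\gamma$ together with $T$. By~\eqref{eq:W} and Lemma~\ref{lem:I}(i), $W_s(\gamma^T)\geq\theta^jW_s(\gamma)$, with $\theta=\theta(K)>0$. Since $\gamma^T$ has at most $2j$ break levels in $[0,n)$, it is compatible with at most $4^j$ sets $T$. The pair $(\gamma^T,T)$ determines the cubes, and hence leaves at most $D^j$ possibilities for $\gamma$, with $D=D(K)$. Summing over $\gamma$ and $T$,
\[
\Bigl(\frac m{4j}\Bigr)^j\theta^j\,\p_s(C_u\in\mathcal G)\leq(4D)^j\,\p_s(u\lra v)\leq(4D)^je^{-\xi_sn}.
\]
For $\rho$ small enough, this gives $\p_s(C_u\in\mathcal G)\leq e^{-j}e^{-\xi_sn}$.
\end{proof}

\subsection{Renewal levels}

Let $\gamma_{[i,j]}$ be the set of vertices of $\gamma$ with level in $[i,j]$, and let $\gamma_j=\gamma_{[j,j]}$. For $i<j$, set
\[
U_{ij}=\log\frac{I_s(\gamma_{[i,j]})\,I_s(\gamma_{[i+1,j-1]})}{I_s(\gamma_{[i,j-1]})\,I_s(\gamma_{[i+1,j]})}.
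\]
The ratio compares the conditional probabilities that $\gamma_j$ is isolated given that $\gamma_{[i,j-1]}$, respectively $\gamma_{[i+1,j-1]}$, is isolated. It equals $1$ if $\gamma_i$ or $\gamma_j$ is empty. Lemma~\ref{lem:I} and a telescoping product give
\begin{equation}\label{eq:U}
0\leq U_{ij}\leq C|\gamma_j|e^{-c(j-i)},\qquad I_s(\gamma)=\prod_jI_s(\gamma_j)\prod_{i<j}e^{U_{ij}}.
\end{equation}

Given $\gamma$, draw each \emph{arc} $(i,j)$ independently with probability $1-e^{-U_{ij}}$. This arc has length $j-i$ and \emph{covers} the levels $i,\dots,j-1$. A \emph{renewal level} is a break level that no arc covers, and the corresponding edge is a \emph{renewal edge}. By~\eqref{eq:U}, the product of $W_s(\gamma)$ with the probability of a set $\mathfrak a$ of arcs equals
\begin{equation}\label{eq:factor}
q^{-|\gamma|}\prod_{e\in\gamma}x_e\prod_jI_s(\gamma_j)\prod_{(i,j)\in\mathfrak a}\bigl(e^{U_{ij}}-1\bigr).
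\end{equation}
Since $U_{ij}$ depends only on $\gamma_{[i,j]}$, this weight factorizes exactly at every renewal level. Let $\pi_s(\gamma;t,t')$ be the probability that there is no renewal level in $[t,t')$.

\begin{lemma}\label{lem:gap}
There exists $\delta>0$ such that, for all $s\leq S$ and all $u,v$ with $n=v^\parallel-u^\parallel\geq0$,
\[
\sum_{\gamma\ni u,v}e^{\delta|\gamma|}\,W_s(\gamma)\,\pi_s(\gamma;u^\parallel,v^\parallel)\leq Ce^{-\xi_sn}.
\]
\end{lemma}
\begin{proof}
By~\ref{R1}, \eqref{eq:volume} and Proposition~\ref{pro:break}, it suffices to prove that $\pi_s\leq Ce^{-cn}$ when $|\gamma|\leq A_0n$ and $\gamma$ has at least $\rho n$ break levels in $[u^\parallel,v^\parallel)$.

By~\eqref{eq:U}, $\sum_{i<j}U_{ij}e^{2\lambda(j-i)}\leq Cn$ for some $\lambda>0$. In particular, $\sum_t\sum_{i\leq t<j}U_{ij}\leq Cn$. There is thus a set $T$ of at least $\rho n/2$ of these break levels, each of which is uncovered with probability at least $\epsilon=e^{-2C/\rho}$.

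Let $Y$ be the total length of the arcs longer than $l$. The expectation of $e^{\lambda Y}$ is at most $\exp(Ce^{-\lambda l}n)$. For $l$ large, it follows that $Y\leq\rho n/4$ outside an event of probability $e^{-cn}$. In that case, $T$ contains at least $\rho n/(4l)$ levels that are not covered by long arcs and are at mutual distance at least $l$. No short arc covers two of them. Given the long arcs, they are therefore renewal levels independently, each with probability at least $\epsilon$.
\end{proof}

\subsection{The effective kernel}

For $y\in\Z^\nu$, let $X(y)$ be the weight of the edges parallel to $\Line$ at transverse position $y$. Thus $X(0)=s$ and $X(y)=x$ otherwise. Let $\calY=\{y:X(y)>0\}$, which is all of $\Z^\nu$ unless $s=0$. Define
\begin{align*}
k_n(y,y')&=e^{\xi n}\sqrt{X(y)X(y')}\sum_{\substack{\gamma\subset\{1\leq w^\parallel\leq n\}\\ \gamma\ni(1,y),(n,y')}}W_s(\gamma)\,\pi_s(\gamma;1,n) &&(n\geq1),\\
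a_n(y)&=e^{\xi(n+1/2)}\sqrt{qX(y)}\sum_{\substack{\gamma\subset\{w^\parallel\leq n\}\\ \gamma\ni0,(n,y)}}W_s(\gamma)\,\pi_s(\gamma;0,n) &&(n\geq0),\\
\sfr_n&=q\,e^{\xi n}\sum_{\gamma\ni0,n\eone}W_s(\gamma)\,\pi_s(\gamma;0,n) &&(n\geq0).
\end{align*}

On $\{0\lra n\eone\}$, draw the arcs of $C_0$. Let $(t_0,y_0),\dots,(t_j,y_j)$ be the left endpoints of the renewal edges with level in $[0,n)$. We call this sequence the \emph{trajectory}. Removing these edges splits $C_0$ into connected pieces, and any pieces of the types above can be joined in this way. By~\eqref{eq:factor} and reflection symmetry, the probability of a nonempty trajectory, multiplied by $e^{\xi n}$, is
\begin{equation}\label{eq:traj}
a_{t_0}(y_0)\,\prod_{i=1}^jk_{t_i-t_{i-1}}(y_{i-1},y_i)\;a_{n-1-t_j}(y_j).
\end{equation}
Write $k(z)=\sum_nz^nk_n$, and similarly $a(z)$ and $\sfr(z)$. With $\ip fg=\sum_yf(y)g(y)$, we obtain the identity of power series
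\begin{equation}\label{eq:renewal}
\bbG_s(z):=\sum_{n\geq0}z^ne^{\xi n}\p_s(0\lra n\eone)=\sfr(z)+z\,\bbM(z),
\end{equation}
where
\[
\bbM(z)=\ip{a(z)}{R(z)a(z)},\qquad R(z)=\sum_{j\geq0}k(z)^j=\sum_{n\geq 0}z^nR_n .
\]
When $s=x$, the kernel is translation invariant, and we denote it by $p_n(y'-y)$. For general $s$, we set $\Delta_n(y,y')=k_n(y,y')-p_n(y'-y)$.

\begin{proposition}\label{pro:kernel}
There exist $s_1\in(\scr,S]$ and $c_0>0$ such that the following properties hold for $s\in[0,s_1]$.
\begin{enumerate}
\item The kernel $k_n$ is symmetric. Both $k_n$ and $a_n$ are invariant under the lattice symmetries of $\Z^\nu$ fixing $0$, and vanish outside $\calY$. For $y,y'\in\calY$, the numbers $k_1(y,y')$, $k_2(y,y)$ and $a_0(y)$ are positive.
\item One has $\sfr_n\leq Ce^{-c_0n}$, and
\[
p_n(y)+a_n(y)\leq Ce^{-c_0(n+|y|)},\qquad|\Delta_n(y,y')|\leq Ce^{-c_0(n+|y|+|y'|)}.
\]
\item On $[x/2,s_1]$, the quantities $\sfr_n$, $a_n$ and $\Delta_n$ are smooth in $s$. Their $j$-th derivatives satisfy the bounds in (ii), in absolute value, with constants $C_j$.
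\end{enumerate}
\end{proposition}
\begin{proof}
The symmetries follow from those of $I_s$. For positivity, use a path inside one level for $k_1$ and $a_0$. For $k_2$, use a graph with two edges between levels $1$ and $2$, neither of them in $\Line$.

We first require $\xi-\xi_{s_1}\leq\delta/2$. The graphs contributing to $k_n(y,y')$ satisfy $|\gamma|\geq\max(n,|y-y'|)$. By Lemma~\ref{lem:gap}, the sum defining $k_n$ remains bounded after inserting a factor $e^{\delta|\gamma|/2}$. Hence
\begin{equation}\label{eq:kbound}
k_n(y,y')\leq Ce^{-\delta(n+|y-y'|)/4}.
\end{equation}
The bounds on $p_n$, $a_n$ and $\sfr_n$ follow in the same way.

For the same reason, graphs with $|\gamma|\geq|y|/2$ contribute at most $Ce^{-\delta|y|/4}$ to $k_n(y,y')$ and to $p_n(y'-y)$. The other graphs are at distance at least $|y|/2$ from $\Line$. For them, Lemma~\ref{lem:I}(ii) gives
\[
W_s(\gamma)=W_x(\gamma)\bigl(1+O(e^{-c|y|})\bigr),\qquad|\pi_s-\pi_x|\leq\sum_{i<j}|U_{ij}(s)-U_{ij}(x)|\leq Ce^{-c|y|}.
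\]
Since $e^{\xi n}\sum_\gamma W_x(\gamma)\leq C$ by~\ref{R1}, we get $|\Delta_n(y,y')|\leq Ce^{-c|y|}$. Taking the geometric mean with the bound given by~\eqref{eq:kbound} proves (ii), with an exponent $c_1$ that does not depend on $s_1$.

The probability $\pi_s$ is a multi-affine function, with values in $[0,1]$, of at most $|\gamma|^2$ variables $e^{-U_{ij}}$. Lemma~\ref{lem:I}(iii) thus gives $|\partial_s^j(W_s\pi_s)|\leq C_j|\gamma|^{3j}W_s$. By Lemma~\ref{lem:volume}, we may differentiate term by term. By~\ref{R1} and~\eqref{eq:volume}, the $j$-th derivatives of $\sfr_n$, $a_n$ and $\Delta_n$ are then bounded by $C_j(1+n)^{3j}e^{(\xi-\xi_{s_1})n}$. Choose $s_1>\scr$ so that also $\xi-\xi_{s_1}\leq c_1/4$. Combining this bound with (ii) through~\eqref{eq:LK} proves (iii), with $c_0=c_1/4$.
\end{proof}

\section{The generating function near its singularity}\label{sec:threshold}

By Proposition~\ref{pro:kernel}, $k(z)$ is a bounded operator on $\ell^2(\Z^\nu)$, holomorphic in $|z|<e^{c_0}$. By~\eqref{eq:renewal}, the radius of convergence of $\bbM$ is
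\[
z_s=e^{\xi_s-\xi}\leq1 .
\]

\begin{lemma}\label{lem:norm}
For $s\leq s_1$, one has $\|k(z_s)\|\leq1$, and $\|k(z)\|<1$ when $|z|\leq z_s$ and $z\neq z_s$. Moreover, $\sum_{n,y}p_n(y)=1$.
\end{lemma}
\begin{proof}
For $0<z<z_s$, the finiteness of $\bbM(z)$ implies that $\sum_jk(z)^j(y,y)<\infty$ for every $y$. The spectral measure of every basis vector $\delta_y$ is thus carried by $[-1,1]$, so $\|k(z)\|\leq1$. Letting $z\uparrow z_s$ gives the first claim.

The numbers $k_1(y,y)$ and $k_2(y,y)$ are bounded away from $0$ on $\calY$, since they are positive and have positive limits at infinity. If $|z|\leq z_s$ and $z\neq z_s$, it follows that $|k(z)|\leq k(z_s)-c\,\mathrm{Id}$ entrywise on $\calY$, for some $c=c(z)>0$. The right-hand side is a symmetric matrix with nonnegative entries. Its norm is therefore the supremum of its quadratic form on unit vectors, which is at most $1-c$.

Finally, $\|p(1)\|=\sum_{n,y}p_n(y)$. If this were smaller than $1$, the series $\bbM$ at $s=x$ would converge beyond $z_x=1$.
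\end{proof}

\subsection{The free resolvent}

Write $\zeta=1-z$ and $g(z)=(1-p(z))^{-1}$, and denote the kernel of $g(z)$ by $g(y'-y)$. On $\mathbb C\setminus(-\infty,0]$, define $\Omega=\Omega_\nu$ by
\[
\Omega_1(\zeta)=\pi\zeta^{-1/2},\qquad\Omega_2(\zeta)=\log(1/\zeta),\qquad\Omega_{\nu+2}(\zeta)=-\zeta\,\Omega_\nu(\zeta).
\]
Set $\eta=c_0/2$. Lemma~\ref{lem:free} states that, for small $\zeta>0$,
\begin{equation}\label{eq:free}
g(y)=A_\zeta(y)+\Omega(\zeta)B_\zeta(y).
\end{equation}
Here $A$ and $B$ are holomorphic near $\zeta=0$ and bounded by $Ce^{\eta|y|}$, and $B_0(y)=b_0>0$ does not depend on $y$. We encode the singularity by the three variables
\[
\varpi(z)=(\zeta,\sigma,\tau),\qquad
\sigma=\begin{cases}-1/\Omega(\zeta)&\text{if }\nu\leq2,\\ \Omega(\zeta)&\text{if }\nu\geq3,\end{cases}
\qquad\tau=\zeta\,\Omega(\zeta).
\]
All three tend to $0$ as $z\to1$. We shall write our functions of $z$ as holomorphic functions of $\varpi\in\mathbb C^3$, evaluated at $\varpi(z)$. The value at $\varpi=0$ is then the limit as $z\uparrow1$.

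Let $\Bp$ and $\Bm$ be the Banach spaces of functions on $\Z^\nu$ with norms $\sup_ye^{-\eta|y|}|f(y)|$ and $\sum_ye^{\eta|y|}|f(y)|$, respectively. A kernel bounded by $Ce^{\eta(|y|+|y'|)}$ maps $\Bm$ boundedly to $\Bp$. A kernel bounded by $Ce^{-c_0(|y|+|y'|)}$ maps $\Bp$ compactly to $\Bm$.

Since $g$ diverges at $z=1$ when $\nu\leq2$, we use instead $g^\circ=(1-p+P)^{-1}$, where $P$ is the orthogonal projection onto the basis vector at $0$. Set $N=1+g(0)$ and $\psi(y)=1+g(0)-g(y)$. The formula for the inverse of a rank-one perturbation gives
\begin{equation}\label{eq:gcirc}
g^\circ(y,y')=\psi(y)+\psi(y')-\psi(y-y')-\psi(y)\psi(y')/N .
\end{equation}

\begin{lemma}\label{lem:gcirc}
The vector $\psi\in\Bp$ and the operator $g^\circ:\Bm\to\Bp$ are holomorphic functions of $\varpi$ near $0$. At $\varpi=0$:
\begin{enumerate}
\item $\partial_\sigma g^\circ=b_1\,\psi\otimes\psi$ with $b_1>0$. If $\nu=1$, then $\partial_\tau g^\circ(y,y')$ is a multiple of $yy'$.
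\item $(1-p+P)g^\circ=\mathrm{Id}$ and $(1-p+P)\psi=0$.
\item For any real $\phi\in\Bm$, the function $\psi+g^\circ\phi$ is positive outside a finite set.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:free}, $\psi(y)=1+A_\zeta(0)-A_\zeta(y)+\tau\,(B_\zeta(0)-B_\zeta(y))/\zeta$, which is holomorphic in $(\zeta,\tau)$. Moreover,
\[
\frac1N=\frac{\sigma}{\sigma(1+A_\zeta(0))-B_\zeta(0)}\quad(\nu\leq2),\qquad
\frac1N=\frac1{1+A_\zeta(0)+\sigma B_\zeta(0)}\quad(\nu\geq3).
\]
In both cases, this is holomorphic in $(\zeta,\sigma)$, with a negative $\sigma$-derivative at $0$. If $\nu=1$, then at $\varpi=0$ we have $1/N=0$, and $\partial_\tau\psi(y)$ is a multiple of $y^2$ by Lemma~\ref{lem:free}. Item (i) now follows from~\eqref{eq:gcirc}.

For $z<1$, the function $(1-p(z)+P)\psi$ is the constant $N(1-\sum_{n,y}z^np_n(y))=O(\zeta N)$, which tends to $0$. This gives (ii).

At $\varpi=0$, with $\hat p$ as in Appendix~\ref{app:walk},
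\[
\psi(y)=1+\int_{[-\pi,\pi]^\nu}\frac{1-\cos(\theta\cdot y)}{1-\hat p(1,\theta)}\,\frac{d\theta}{(2\pi)^\nu}\geq1 .
\]
Also, $g^\circ=\sum_j(Dp)^jD$ with $D=(1+P)^{-1}$, and $Dp$ is substochastic. Hence $0\leq g^\circ(y,y')\leq g^\circ(y',y')\leq2\psi(y')$, so that $g^\circ\phi$ is bounded. If $\nu\leq2$, then $1/(1-\hat p(1,\cdot))$ is not integrable, and $\psi(y)\to\infty$ by the Riemann--Lebesgue lemma. If $\nu\geq3$, the same lemma gives $g^\circ(y,y')\leq g(y-y')\to0$ as $|y|\to\infty$, so $g^\circ\phi$ vanishes at infinity. This proves (iii).
\end{proof}

\subsection{Reduction to a scalar function}

For real $0<z<z_s$, let $R^\circ=(1-k+a\otimes a)^{-1}$, and set $\sfh=R^\circ a$ and $\Phi=\ip a\sfh$. The rank-one formula gives
\begin{equation}\label{eq:SM}
\sfh=\frac{Ra}{1+\bbM},\qquad\Phi=\frac{\bbM}{1+\bbM},\qquad R=R^\circ+\frac{\sfh\otimes\sfh}{1-\Phi}.
\end{equation}
Let $\sfV=k-p-a\otimes a+P$. This is a compact operator from $\Bp$ to $\Bm$, holomorphic in $\zeta$. We have $1-k+a\otimes a=(1-p+P)-\sfV$, and therefore $(1-g^\circ\sfV)R^\circ=g^\circ$.

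For $s\leq\scr$ and $0<z\leq1$, the quadratic form $Q_z(f)=\ip f{(1-k(z))f}$ is nonnegative on real $\ell^2$, by Lemma~\ref{lem:norm}. We write $f^\pm$ for the positive and negative parts of $f$.

\begin{lemma}\label{lem:invert}
For $s\leq\scr$, the operator $1-g^\circ\sfV$ is invertible on $\Bp$ at $\varpi=0$.
\end{lemma}
\begin{proof}
By compactness, it suffices to prove injectivity. Let $f=g^\circ\sfV f$ with $f$ real, and put $\phi=\sfV f$. For $z<1$, let $f_z=g^\circ(z)\phi\in\ell^2$. Then $f_z\to f$ in $\Bp$ as $z\uparrow1$, and
\[
Q_z(f_z)+\ip{a(z)}{f_z}^2=\ip{f_z}\phi-\ip{f_z}{\sfV(z)f_z}\longrightarrow0 .
\]
Both terms on the left are nonnegative. Hence $\ip af=0$, and
\[
4\ip{f_z^+}{k(z)f_z^-}=Q_z(f_z)-Q_z(|f_z|)\leq Q_z(f_z)\longrightarrow0 .
\]
Since $k_1>0$ on $\calY\times\calY$, the function $f$ does not change sign on $\calY$. Since $a>0$ on $\calY$, it vanishes there. Finally, $f=kf-a\ip af=0$, by Lemma~\ref{lem:gcirc}(ii).
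\end{proof}

For each $s_0\leq\scr$, the formula $R^\circ=(1-g^\circ\sfV)^{-1}g^\circ$ thus defines $R^\circ$, $\sfh$ and $\Phi=\Phi(s_0,\varpi)$ as holomorphic functions of $\varpi$ near $0$. If $s_0>x/2$, they are smooth functions of $(s,\varpi)$ in a full neighborhood of $(s_0,0)$, by Proposition~\ref{pro:kernel}(iii). This applies in particular to $s_0=\scr$. They are real for real $\varpi$.

\begin{lemma}\label{lem:sigma}
For $s\leq\scr$, one has $\partial_\sigma\Phi(s,0)>0$. If $\nu=1$, then $\partial_\tau\Phi(s,0)=0$.
\end{lemma}
\begin{proof}
Let $\partial$ be $\partial_\sigma$ or $\partial_\tau$, at $\varpi=0$. Since $a$ and $\sfV$ depend only on $\zeta$, we have $\partial R^\circ=(1+R^\circ\sfV)(\partial g^\circ)(1+\sfV R^\circ)$. Hence
\[
\partial\Phi=\ip\phi{(\partial g^\circ)\phi},\qquad\phi=a+\sfV R^\circ a\in\Bm .
\]
The function $\phi$ is even, so the claim about $\partial_\tau\Phi$ follows from Lemma~\ref{lem:gcirc}(i). The same lemma gives $\partial_\sigma\Phi=b_1\ip af^2$, where $f=(1+R^\circ\sfV)\psi$.

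Since $f=\psi+g^\circ\sfV f$, Lemma~\ref{lem:gcirc} shows that $f$ is positive outside a finite set and that $(1-k+a\otimes a)f=0$. Suppose that $\ip af=0$. Then $(1-k)f=0$. Pairing with the finitely supported function $f^-$, we get
\[
Q_1(f^-)+\ip{f^-}{kf^+}=0 .
\]
Both terms are nonnegative, so $f^-=0$ on $\calY$. But then $\ip af>0$, a contradiction.
\end{proof}

\subsection{Identification of the threshold}

\begin{proposition}\label{pro:threshold}
The following properties hold.
\begin{enumerate}
\item $\Phi(s,\varpi(z_s))=1$ for all $s\geq\scr$ close enough to $\scr$. In particular, $\Phi(\scr,0)=1$.
\item At $(\scr,0)$, one has $\sfh(0)>0$ and $\partial_s\Phi>0$. If $\nu\geq5$, then also $\partial_\zeta\Phi<0$.
\item $\Phi(s,0)<1$ for all $s<\scr$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $s>\scr$ is close to $\scr$, then $z_s<1$ is close to $1$, and $z\mapsto\Phi(s,\varpi(z))$ is holomorphic near $z_s$. The series $\bbM=\Phi/(1-\Phi)$ has nonnegative coefficients, so it is singular at $z_s$ by Pringsheim's theorem. This forces $\Phi(s,\varpi(z_s))=1$. Letting $s\downarrow\scr$ completes the proof of (i).

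Let $s\in(x/2,\scr]$ and let $z<1$ be close to $1$. A renewal edge with level in $[0,n)$ is pivotal for $\{0\lra n\eone\}$. By~\eqref{eq:traj}, trajectories with a marked index $i$ such that $y_i=0$ have generating function $z\,(Ra)(0)^2$. Summing~\ref{R3} over $n$ and using Fatou's lemma, we obtain $\partial_s\bbG_s(z)\geq c\,(Ra)(0)^2$. Since $\partial_s\sfr$ is bounded, \eqref{eq:renewal} and~\eqref{eq:SM} give
\begin{equation}\label{eq:Russo}
\partial_s\Phi=\frac{\partial_s\bbM}{(1+\bbM)^2}\geq c\,\sfh(0)^2-C(1-\Phi)^2 .
\end{equation}
This inequality persists at $\varpi=0$.

Suppose that $\Phi(s,0)=1$. At $\varpi=0$, we then have $\sfh\geq0$, $\ip a\sfh=1$ and $(1-k)\sfh=(1-\Phi)a=0$. Thus $\sfh(0)=\sum_yk(0,y)\sfh(y)>0$, and~\eqref{eq:Russo} gives $\partial_s\Phi(s,0)>0$. This proves the first part of (ii).

By~\eqref{eq:SM}, $\Phi(\cdot,0)\leq1$ on $[0,\scr]$. The previous paragraph therefore rules out $\Phi(s,0)=1$ for $s\in(x/2,\scr)$. The inequality $\Phi(s,0)<1$ is equivalent to $\bbG_s(1)<\infty$, so it extends to $s\leq x/2$ by monotonicity. This proves (iii).

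Finally, at $s=\scr$, \ref{R1} gives $\bbM(z)\leq C/\zeta$, that is, $1-\Phi\geq c\zeta$. If $\nu\geq5$, then $\sigma$ and $\tau$ are $o(\zeta)$, so $\partial_\zeta\Phi\leq-c$.
\end{proof}

\section{Critical behavior and sharp asymptotics}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:critical}}

Let $s\downarrow\scr$ and put $\zeta=1-z_s$, so that $\zeta\sim\xi-\xi_s$. By Proposition~\ref{pro:threshold} and the implicit function theorem,
\begin{equation}\label{eq:H}
s-\scr=H(\zeta,\sigma,\tau),
\end{equation}
where $H$ is smooth, $H(0)=0$ and $\nabla H(0)=-\nabla_\varpi\Phi/\partial_s\Phi$. By Lemma~\ref{lem:sigma}, $\partial_\sigma H(0)<0$. Below, $\alpha$ denotes a positive constant.
\begin{itemize}[leftmargin=*]
\item If $\nu\in\{1,3\}$, then $\sigma$ is a negative multiple of $\sqrt\zeta$. The variable $\tau$ contributes $O(\zeta)$; for $\nu=1$, this is because $\partial_\tau H(0)=0$. Hence $s-\scr\sim\alpha\sqrt\zeta$.
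\item If $\nu=4$, then $\sigma=-\zeta\log(1/\zeta)$, so $s-\scr\sim\alpha\,\zeta\log(1/\zeta)$.
\item If $\nu\geq5$, then $\sigma$ and $\tau$ are $o(\zeta)$ and $\partial_\zeta H(0)>0$, so $s-\scr\sim\alpha\zeta$.
\item If $\nu=2$, let $L=\log(1/\zeta)=-1/\sigma$. Then $s-\scr=\alpha L^{-1}+\alpha'L^{-2}+O(L^{-3})$ for some $\alpha'\in\R$. Hence $L=\alpha/(s-\scr)+\alpha'/\alpha+o(1)$.
\end{itemize}
It remains to solve for $\zeta$ and to note that $1/(s-\scr)=e^{-\beta\Jc}\bigl(\frac1{\beta(J-\Jc)}-\frac12\bigr)+o(1)$. \qed

\begin{remark}\label{rem:analytic}
When $d\in\{2,4\}$, $\varpi$ is a polynomial in $\sqrt\zeta$, and~\eqref{eq:H} can be inverted. The pinned branch of $\xi_s$ thus extends smoothly through $\scr$. For $q=1$, the extension is analytic, which answers the question in~\cite[Remark~1.2]{FIV}. Indeed, only arcs of length $1$ then occur, and $W_s\pi_s$ is a product in which $O(|\gamma\cap\Line|)$ factors depend on $s$. Each of them is holomorphic near $\scr$, with bounded logarithmic derivative. By Lemma~\ref{lem:gap}, the bounds of Proposition~\ref{pro:kernel}(ii) extend to complex $s$ near $\scr$, after decreasing $c_0$. Hence $\Phi$ is holomorphic in $s$.
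\end{remark}

\subsection{Proof of Theorem~\ref{thm:prefactor}}

We use the transfer theorems of Flajolet and Odlyzko; see~\cite[Sections~VI.2 and~VI.3]{FS}. Let $F$ be holomorphic in a domain
\[
\mathcal D=\{z:|z|<1+\epsilon,\ z\neq1,\ |\arg(z-1)|>\pi/4\}.
\]
If $F=O(|\zeta|^\alpha|\log\zeta|^{\alpha'})$ as $z\to1$ in $\mathcal D$, then $[z^n]F=O(n^{-1-\alpha}(\log n)^{\alpha'})$. The same holds with $o$ in place of $O$. Moreover, with $\mathsf L=z^{-1}\log(1/\zeta)$,
\begin{equation}\label{eq:FO}
[z^n]\,\zeta^\alpha\mathsf L^{\alpha'}\sim
\begin{cases}
n^{-1-\alpha}(\log n)^{\alpha'}/\Gamma(-\alpha)&\text{if }\alpha\notin\Z_{\geq0},\\
(-1)^\alpha\alpha!\,\alpha'\,n^{-1-\alpha}(\log n)^{\alpha'-1}&\text{if }\alpha\in\Z_{\geq0},\ \alpha'\neq0 .
\end{cases}
\end{equation}
Let $\ell(n)$ be the prefactor in the first row of the table in Theorem~\ref{thm:prefactor}, with $\ell(0)=\ell(1)=1$.

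\begin{lemma}\label{lem:transfer}
Let $F$ be holomorphic near $\{|z|\leq1\}\setminus\{1\}$. Assume that $F(z)=\Psi(\varpi(z))$ for real $z<1$ close to $1$, where $\Psi$ is holomorphic near $0$. Then $[z^n]F=O(\ell(n))$, uniformly over locally bounded families with common domains. If $\nu\geq2$ or $\partial_\tau\Psi(0)=0$, then
\[
[z^n]F=\bigl(c_\nu\,\partial_\sigma\Psi(0)+o(1)\bigr)\ell(n),\qquad\text{with }c_\nu>0 .
\]
\end{lemma}
\begin{proof}
The function $\Psi(\varpi(z))$ continues $F$ to a slit disc around $1$, so $F$ is holomorphic in some domain $\mathcal D$. We may replace $\log(1/\zeta)$ by $\mathsf L$ in $\sigma$, at the cost of an error $O(|\zeta\sigma|)$. Then $[z^n]\sigma\sim c_\nu\ell(n)$ with $c_\nu>0$, by~\eqref{eq:FO}. Taylor's formula gives
\[
F-\partial_\sigma\Psi(0)\,\sigma=
\begin{cases}
\Psi(0)+\partial_\tau\Psi(0)\,\tau+O(|\zeta|)&\text{if }\nu=1,\\
\Psi(0)+\frac12\partial_\sigma^2\Psi(0)\,\sigma^2+O(|\sigma|^3)&\text{if }\nu=2,\\
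\text{a polynomial in }\zeta+O(|\zeta\sigma|+|\sigma|^2)&\text{if }\nu\geq3 .
\end{cases}
\]
If $\nu=1$, then $\tau=-\pi^2\sigma$. By the transfer theorems, every other term on the right has coefficients $o(\ell(n))$.
\end{proof}

For $s\leq\scr$, Lemma~\ref{lem:norm} shows that $R$ and $\bbM$ are holomorphic near $\{|z|\leq1\}\setminus\{1\}$. By~\eqref{eq:renewal},
\[
e^{\xi n}\p_s(0\lra n\eone)=[z^{n-1}]\bbM+O(e^{-c_0n}).
\]

Let first $s<\scr$. By Proposition~\ref{pro:threshold}(iii), $\bbM=\Phi/(1-\Phi)$ is holomorphic in $\varpi$ near $0$. Lemmas~\ref{lem:sigma} and~\ref{lem:transfer} give the first row of the table. Applying Lemma~\ref{lem:transfer} to the last identity in~\eqref{eq:SM}, we also obtain
\begin{equation}\label{eq:Rn}
R_n(y,y')\leq Ce^{\eta(|y|+|y'|)}\ell(n)\qquad(s<\scr).
\end{equation}

Let now $s=\scr$. For $d\leq3$, we have $\scr=x$ by~\cite[Theorem~1.2]{OV}, and the claim is~\eqref{eq:OZ}. For $\nu\geq3$, Lemma~\ref{lem:sigma} and Proposition~\ref{pro:threshold} show that, as $\zeta\to0$ in the slit plane,
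\begin{equation}\label{eq:crit}
1-\Phi\sim
\begin{cases}
\alpha\,\zeta^{1/2}&\text{if }\nu=3,\\
\alpha\,\zeta\log(1/\zeta)&\text{if }\nu=4,\\
\alpha\,\zeta&\text{if }\nu\geq5,
\end{cases}
\end{equation}
for some $\alpha>0$. In particular, $1-\Phi$ has no zero in a small slit disc. Thus $\bbM$ is holomorphic in some domain $\mathcal D$, and $\bbM\sim1/(1-\Phi)$ there. The transfer theorems give the second row. \qed

\section{Scaling limits}\label{sec:scaling}

In this section, $\nu\geq2$ and $s\leq\scr$. Since $k(z)\leq zk(1)$ entrywise for $0<z<1$, we have $\|R_n\|\leq z^{-n}/(1-z)$, and hence
\begin{equation}\label{eq:crude}
\|R_n\|\leq C(n+1).
\end{equation}
By Lemma~\ref{lem:gap}, the contribution to $k_j$ or $a_j$ of the pieces with more than $(\log n)^2$ vertices has norm at most $Ce^{-c(\log n)^2}$. By~\eqref{eq:crude} and Theorem~\ref{thm:prefactor}, such a piece is present with conditional probability at most $n^Ce^{-c(\log n)^2}$. It is therefore enough to prove Theorem~\ref{thm:scaling} for the linear interpolation of the trajectory, whose law is given by~\eqref{eq:traj}.

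\subsection{Below the threshold}

The next lemma is stated in a form that will also apply to excursions.

\begin{lemma}\label{lem:bridge}
Let $\kappa_n$ be symmetric kernels with $0\leq\kappa_n\leq k_n$, and let $\alpha_n\geq0$ be vectors. Assume that $\kappa_n-p_n$ and $\alpha_n$ satisfy the bounds on $\Delta_n$ and $a_n$ in Proposition~\ref{pro:kernel}(ii). Setting $\tilde R=\sum_j\kappa(z)^j$, assume also that
\[
\tilde R_n(y,y')\leq Ce^{\eta(|y|+|y'|)}\ell(n),\qquad Z_n:=[z^n]\ip\alpha{\tilde R\alpha}\geq c\,\ell(n)\quad\text{for large }n.
\]
Give the trajectory $(t_i,y_i)_{i=0}^j$ the probability
\[
Z_n^{-1}\alpha_{t_0}(y_0)\prod_{i=1}^j\kappa_{t_i-t_{i-1}}(y_{i-1},y_i)\,\alpha_{n-t_j}(y_j).
\]
Then its rescaled interpolation converges to the standard Brownian bridge. If $\nu\geq3$, the expectation of $\max_i|y_i|^4$ is at most $Cn^2$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa^0+\kappa^+$ and $p=\kappa^0+p^+$, where $\kappa^0=\min(\kappa,p)$. Both $\kappa^+$ and $p^+$ satisfy the bound on $\Delta$. Since $\ell$ is regularly varying, the initial parts of trajectories ending at $(t,y)$ have total weight at most $Ce^{\eta|y|}\ell(t)$. If the last step is a $\kappa^+$-step, or is the initial $\alpha$-step, this improves to
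\begin{equation}\label{eq:special}
Ce^{-c_0|y|}\ell(t).
\end{equation}
Let $m=\lfloor n/(\log n)^4\rfloor$ and $r=\sqrt n/\log n$.

\smallskip
\emph{The two ends.} Suppose that some point has $t_i\leq2m$ and $|y_i|>r$. Consider the last $\kappa^+$-step or $\alpha$-step up to that point, ending at $(t,y)$. The steps in between have weights at most $p$. Either $|y|>r/2$, or these at most $2m$ steps produce a displacement larger than $r/2$. By~\eqref{eq:special}, the Chernoff bound and~\eqref{eq:crude}, the total weight of such trajectories is at most $n^C(e^{-cr}+e^{-cr^2/m})=o(\ell(n))$. The same holds at the other end. As above, steps of duration larger than $(\log n)^2$ are also negligible.

\smallskip
\emph{The central part.} Call a step \emph{central} if both its endpoints have time in $[m,n-m]$. Define hybrid weights by using $p$ instead of $\kappa$ for the central steps. The original and hybrid weights share the part in which all central steps are $\kappa^0$-steps. The remainder consists of trajectories with a central $\kappa^+$-step, respectively $p^+$-step.

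In the first case, we decompose at one such step. In the second, we decompose at the first and last such steps, and bound the weight between them by Lemma~\ref{lem:LLT}(i). In both cases, the total weight is at most
\[
C\sum_{m\leq t<t'\leq n-m}\ell(t)\,(t'-t)^{-\nu/2}\,\ell(n-t')
\leq C\Bigl(n^{-\nu/2}\epsilon_n^2+\ell(n)\,\epsilon_n\sum_{j=1}^nj^{-\nu/2}\Bigr),
\]
where $\epsilon_n=\sum_{t=m}^n\ell(t)$. We used the fact that one of $t$, $t'-t$ and $n-t'$ is at least $n/3$. If $\nu\geq3$, then $\epsilon_n\to0$. If $\nu=2$, then $\epsilon_n=O(\log\log n/(\log n)^2)$. In either case, the bound is $o(\ell(n))$.

The two normalized measures are therefore at total variation distance $o(1)$. Under the hybrid measure, given the other steps, the central part is a bridge of the homogeneous walk. With probability tending to $1$, its duration is $n-o(n)$ and its endpoints are within distance $r$ of $\Line$. Lemma~\ref{lem:LLT}(ii) gives the convergence.

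\smallskip
\emph{The moment bound.} Every point belongs to a maximal, possibly empty, stretch of $\kappa^0$-steps. Sum over this stretch, using~\eqref{eq:special} on both sides and Lemma~\ref{lem:LLT}(iii) for the stretch itself. For $\nu\geq3$, the expectation is then at most $CZ_n^{-1}n^2(\ell*\ell*\ell)(n)\leq Cn^2$.
\end{proof}

For $s<\scr$, the lemma applies to $(\kappa,\alpha)=(k,a)$, by~\eqref{eq:Rn} and Theorem~\ref{thm:prefactor}. For $d=3$ and $s=\scr$, we have $k=p$, and Lemma~\ref{lem:LLT} applies directly. This proves Theorem~\ref{thm:scaling}(i).

\subsection{At the threshold}

Let $\nu\geq3$ and $s=\scr$. A \emph{contact} is a time $t_i$ with $y_i=0$. Let $\kappa$ be obtained from $k$ by setting the row and the column of $0$ to zero, and let $\alpha_n(y)=k_n(0,y)\mathbf 1_{y\neq0}$. The weights $\sff_n$ of the excursions between consecutive contacts have generating function $\sff=k(0,0)+\ip\alpha{\tilde R\alpha}$. For $y,y'\neq0$,
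\[
\sff=1-\frac1{R(0,0)}=1-\frac{1-\Phi}{\sfh(0)^2+(1-\Phi)R^\circ(0,0)},\qquad
\tilde R(y,y')=R(y,y')-\frac{R(y,0)R(0,y')}{R(0,0)}.
\]
Insert~\eqref{eq:SM} into the second formula. The terms in $(1-\Phi)^{-2}$ cancel in $R(y,y')R(0,0)-R(y,0)R(0,y')$. Since $\sfh(0)>0$, both $\sff$ and $\tilde R$ are therefore holomorphic in $\varpi$ near $0$. At $\varpi=0$, we have $\sff=1$ and $\partial_\sigma\sff>0$. Since $\|\kappa(z)\|\leq\|k(z)\|$, Lemma~\ref{lem:transfer} applies and gives
\[
\sum_n\sff_n=1,\qquad\sff_n\sim c\,n^{-\nu/2},\qquad\tilde R_n(y,y')\leq Ce^{\eta(|y|+|y'|)}\ell(n).
\]
Thus Lemma~\ref{lem:bridge} applies to a single excursion. By~\eqref{eq:SM} and~\eqref{eq:crit}, the renewal mass $u_n=R_n(0,0)$ is asymptotic to a positive multiple of $n^{-1/2}$, $1/\log n$ or $1$, according as $\nu=3$, $\nu=4$ or $\nu\geq5$.

Trajectories without contact have weight $O(\ell(n))=o(u_n)$. The part before the first contact has weight $O(\ell(t))$ if its duration is $t$, and similarly after the last contact. Those trajectories for which the two durations add up to more than $n/2$ have weight at most $C\ell(n)\sum_{j\leq n}u_j=o(u_n)$. Since $\ell$ is summable and $u_j\leq Cu_n$ for $n/3\leq j\leq n$, the two durations are tight. These two parts thus disappear in the limit.

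Given the first and last contacts, the contacts form a renewal process with step law $(\sff_n)$, conditioned on its endpoint. Given all contacts, the excursions are independent. By the moment bound in Lemma~\ref{lem:bridge}, the probability that some excursion of duration at most $\epsilon n$ reaches distance $\lambda\sqrt n$ from $\Line$ is at most
\begin{equation}\label{eq:short}
C\epsilon\lambda^{-4},
\end{equation}
because the squares of these durations add up to at most $\epsilon n^2$.

If $\nu\geq4$, the probability that some excursion is longer than $\epsilon n$ is at most
\[
\frac C{u_n}\,\max_{i\leq n}(u*u)_i\sum_{j>\epsilon n}\sff_j\leq C_\epsilon\,n^{2-\nu/2}u_n\longrightarrow0 .
\]
Together with~\eqref{eq:short}, this proves Theorem~\ref{thm:scaling}(iii).

If $\nu=3$, we use the following classical fact. For a recurrent renewal process with $\sff_n\sim cn^{-3/2}$, conditioned to contain $n$, the renewal set in $[0,n]$ divided by $n$ converges in law, for the Hausdorff distance, to the zero set of a Brownian bridge; see~\cite[Chapter~2]{Gi} and~\cite[Appendix~A]{CSZ}. The finitely many excursions longer than $\epsilon n$ converge to independent Brownian bridges, by Lemma~\ref{lem:bridge}. Letting $\epsilon\downarrow0$ and using~\eqref{eq:short} proves Theorem~\ref{thm:scaling}(ii). \qed

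\appendix

\section{The homogeneous walk}\label{app:walk}

By Proposition~\ref{pro:kernel} and Lemma~\ref{lem:norm}, $p$ is a probability distribution on $\Z_{\geq1}\times\Z^\nu$ with exponential tails. It is invariant under the symmetries of $\Z^\nu$, and $p_1>0$ everywhere. The results below are standard for such walks; we include the proofs in the form that we need. Set
\[
\hat p(z,\theta)=\sum_{n,y}p_n(y)z^ne^{i\theta\cdot y},\qquad
\chi=\frac{\sum_{n,y}y_1^2\,p_n(y)}{\sum_{n,y}n\,p_n(y)}.
\]
We have $|\hat p(z,\theta)|<1$ for $|z|\leq1$ and $\theta\in[-\pi,\pi]^\nu$, except at $(1,0)$. Near that point, the implicit function theorem gives
\begin{equation}\label{eq:pole}
\frac1{1-\hat p(z,\theta)}=\frac{\varrho(\theta)}{z(\theta)-z}+\text{a holomorphic function},\qquad z(\theta)=1+\tfrac\chi2\|\theta\|_2^2+O(|\theta|^4).
\end{equation}
The functions $z(\cdot)$ and $\varrho$ are even and real-analytic, and $\varrho(0)>0$.

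\begin{lemma}\label{lem:free}
For any $\eta>0$, the representation~\eqref{eq:free} holds with functions $A_\zeta(y)$ and $B_\zeta(y)$ that are holomorphic in a fixed disc around $\zeta=0$, real for real $\zeta$, and bounded by $Ce^{\eta|y|}$. Moreover, $B_0(y)=b_0>0$. If $\nu=1$, then $\partial_\zeta B_\zeta(y)|_{\zeta=0}$ is an affine function of $y^2$.
\end{lemma}
\begin{proof}
We start from $g(y)=(2\pi)^{-\nu}\int\cos(\theta\cdot y)\,(1-\hat p(z,\theta))^{-1}d\theta$. By the analytic Morse lemma, there is a local change of variables $\theta=\Theta(u)$ with $z(\Theta(u))=1+\|u\|_2^2$. Fix a small $r>0$. By~\eqref{eq:pole}, up to a function that is holomorphic near $\zeta=0$ and bounded in $y$, the value of $g(y)$ is
\[
\int_{\|u\|_2^2<r}\frac{\varrho(\Theta(u))\cos(\Theta(u)\cdot y)\,|\det\Theta'(u)|}{\zeta+\|u\|_2^2}\,\frac{du}{(2\pi)^\nu}
=\int_0^r\frac{t^{\nu/2-1}F_y(t)}{t+\zeta}\,dt .
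\]
Here $F_y(t)$ is a constant multiple of the average of the numerator over the sphere of radius $\sqrt t$. This average is even in $\sqrt t$. For $r$ small enough, $F_y$ is thus holomorphic in $|t|<2r$ and bounded there by $Ce^{\eta|y|}$.

Replacing $F_y(t)$ by $F_y(-\zeta)$ changes the integral by a holomorphic function of $\zeta$ obeying the same bound. Moreover, $\int_0^rt^{\nu/2-1}(t+\zeta)^{-1}dt-\Omega_\nu(\zeta)$ is holomorphic near $0$. This is an explicit computation for $\nu\leq2$, and follows by induction from $t/(t+\zeta)=1-\zeta/(t+\zeta)$. We can therefore take $B_\zeta(y)=F_y(-\zeta)$. The last two claims follow by expanding the cosine.
\end{proof}

Let $g_n(y)=[z^n]g(y)$ be the probability that the walk started at the origin visits $(n,y)$.

\begin{lemma}\label{lem:LLT}
The following properties hold.
\begin{enumerate}
\item For some $b_2>0$, $g_n(y)=b_2n^{-\nu/2}\bigl(e^{-\|y\|_2^2/(2\chi n)}+o(1)\bigr)$, uniformly in $y$.
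\item Condition the walk started at $(0,y)$ to visit $(n,y')$, where $|y|+|y'|=o(\sqrt n)$. Its interpolation, rescaled by $n$ and $\sqrt{\chi n}$, converges to the standard Brownian bridge.
\item The sum of $\max_i|y_i|^4$ over the trajectories from $(0,y)$ to $(n,y')$, weighted by $p$, is at most $C(1+n)^{-\nu/2}(n^2+|y|^4+|y'|^4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:pole} and Cauchy's formula, for small $\epsilon>0$,
\[
g_n(y)=(2\pi)^{-\nu}\int_{|\theta|<\epsilon}\varrho(\theta)\,z(\theta)^{-n-1}\cos(\theta\cdot y)\,d\theta+O(e^{-cn}).
\]
Item (i) follows by rescaling $\theta$.

Fix $\lambda\in[1/2,1)$ and stop the unconditioned walk at its first point $(t,Y)$ with $t\geq\lambda n$. Outside an event of probability at most $Cne^{-c(\log n)^2}$, we have $t\leq\lambda n+(\log n)^2$. The requirement to visit $(n,y')$ multiplies the weight of the stopped path by $g_{n-t}(y'-Y)$, which is then at most $Cn^{-\nu/2}$.

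In the setting of (ii), this factor divided by $g_n(y'-y)$ is uniformly close to the density of the Brownian bridge with respect to Brownian motion on $[0,\lambda]$. Donsker's theorem and the law of large numbers give convergence on $[0,\lambda]$, and time reversal gives tightness near $1$.

For (iii), take $\lambda=1/2$. The stopped path has at most $n$ steps, so Doob's inequality bounds the fourth moment of its maximal displacement by $Cn^2$. The exceptional event is handled by the Cauchy--Schwarz inequality. The second half of the trajectory is treated by time reversal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} D.~B. Abraham. Binding of a domain wall in the planar Ising ferromagnet. \emph{J. Phys. A}, 14(9):L369--L372, 1981.

\bibitem{AOV} Y.~Aoun, S.~Ott, and Y.~Velenik. Ornstein--Zernike behavior for Ising models with infinite-range interactions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60, 2024. arXiv:2112.13057.

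\bibitem{CCC} M.~Campanino, J.~T. Chayes, and L.~Chayes. Gaussian fluctuations of connectivities in the subcritical regime of percolation. \emph{Probab. Theory Related Fields}, 88:269--341, 1991.

\bibitem{CIV} M.~Campanino, D.~Ioffe, and Y.~Velenik. Fluctuation theory of connectivities for subcritical random cluster models. \emph{Ann. Probab.}, 36(4):1287--1321, 2008.

\bibitem{CSZ} F.~Caravenna, R.~Sun, and N.~Zygouras. The continuum disordered pinning model. \emph{Probab. Theory Related Fields}, 164:17--59, 2016.

\bibitem{CKMV} M.~Cranston, L.~Koralov, S.~Molchanov, and B.~Vainberg. Continuous model for homopolymers. \emph{J. Funct. Anal.}, 256:2656--2696, 2009.

\bibitem{DG} L.~D'Alimonte and L.~Gassmann. Analyticity of the correlation length in subcritical FK-percolation and Potts models. Preprint, arXiv:2610.23843, 2026.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi, and V.~Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.}, 189(1):75--99, 2019.

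\bibitem{Fi} M.~E. Fisher. Walks, walls, wetting, and melting. \emph{J. Statist. Phys.}, 34:667--729, 1984.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{FIV} S.~Friedli, D.~Ioffe, and Y.~Velenik. Subcritical percolation with a line of defects. \emph{Ann. Probab.}, 41(3B):2013--2046, 2013.

\bibitem{Gi} G.~Giacomin. \emph{Random Polymer Models}. Imperial College Press, London, 2007.

\bibitem{Gr} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, Berlin, 2006.

\bibitem{IOSV} D.~Ioffe, S.~Ott, S.~Shlosman, and Y.~Velenik. Critical prewetting in the 2d Ising model. \emph{Ann. Probab.}, 50, 2022. arXiv:2011.11997.

\bibitem{IOVW} D.~Ioffe, S.~Ott, Y.~Velenik, and V.~Wachtel. Invariance principle for a Potts interface along a wall. \emph{J. Stat. Phys.}, 180:832--861, 2020.

\bibitem{KS} M.~Klaus and B.~Simon. Coupling constant thresholds in nonrelativistic quantum mechanics. I. Short-range two-body case. \emph{Ann. Physics}, 130:251--281, 1980.

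\bibitem{MP} B.~M. McCoy and J.~H.~H. Perk. Two-spin correlation functions of an Ising model with continuous exponents. \emph{Phys. Rev. Lett.}, 44:840--844, 1980.

\bibitem{OV} S.~Ott and Y.~Velenik. Potts models with a defect line. \emph{Comm. Math. Phys.}, 362:55--106, 2018. Numbering as in arXiv:1706.09130.

\end{thebibliography}

\end{document}
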